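\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\topic}[1]{\medskip\noindent{\sffamily\bfseries #1}\ }

\title{$k$-very ampleness on Del Pezzo surfaces via anticanonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Rocco's numerical criterion for $k$-very ampleness on Del Pezzo surfaces is proved by a short induction on $k$, with no Reider-type theorem.
\end{abstract}

\maketitle

\section{Introduction.}

Fix an integer $k\geq0$. A line bundle $L$ on a smooth projective surface is $k$-very ample when every subscheme of length $k+1$ imposes independent conditions on $H^0(L)$. The cases $k=0$ and $k=1$ are spannedness and very ampleness.

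On Del Pezzo surfaces these bundles were determined by Di Rocco \cite{DR}, who sharpened a result of Biancofiore and Ceresa. Her proof applies the Reider-type theorem of Beltrametti and Sommese \cite{BS}, which rests on Bogomolov's instability theorem. The divisors that could obstruct $k$-very ampleness are then eliminated by an enumeration of classes of square zero and a numerical case analysis. Later work of Knutsen \cite{K1,K2} on higher order embeddings also builds on Reider's method. We know of no earlier proof of the full criterion that avoids this method.

Let $S_r$, $1\leq r\leq8$, be a Del Pezzo surface obtained by blowing up $r$ points of $\bP^2$. We give an elementary proof of the main theorem of \cite{DR}:

\medskip
{\em Write $L=al-\sum_1^rb_ie_i$, with the points numbered so that $b_1\geq\dots\geq b_r$. Exclude the bundles $-kK_{S_8}$ and $-(k+1)K_{S_8}$, and also $-K_{S_7}$ if $k=1$. Then $L$ is $k$-very ample exactly when $b_r\geq k$ and
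\begin{equation}\label{ineq}
\begin{aligned}
a&\geq b_1+k &&\text{if } r=1,\\
a&\geq b_1+b_2+k &&\text{if } r\geq2,\\
2a&\geq b_1+\dots+b_5+k &&\text{if } r\geq5,\\
3a&\geq 2b_1+b_2+\dots+b_7+k &&\text{if } r\geq7,\\
4a&\geq 2(b_1+b_2+b_3)+b_4+\dots+b_8+k &&\text{if } r=8,\\
5a&\geq 2(b_1+\dots+b_6)+b_7+b_8+k &&\text{if } r=8,\\
6a&\geq 3b_1+2(b_2+\dots+b_8)+k &&\text{if } r=8.
\end{aligned}
\end{equation}}

For $r\geq2$ the inequalities say that $LE\geq k$ for every exceptional curve $E$. Passing from $L$ to $L+K$ lowers each of these numbers by one. Removing from a finite scheme $Z$ the part lying on an anticanonical curve through one of its points lowers its length by at least one. The curve can always be chosen integral (Lemma \ref{integral}), and then the part of $Z$ on it is controlled by Riemann--Roch in genus one. This gives an induction on $k$.

The argument uses Riemann--Roch, Serre duality, adjunction and the contraction of exceptional curves. It needs neither vector bundles nor a Kodaira-type vanishing theorem, and it takes no result from \cite{DR}. The classical list of exceptional curves serves only to write the answer in the form \eqref{ineq}.

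The tools themselves are old. The residual sequence goes back to Castelnuovo and underlies Hirschowitz's m\'ethode d'Horace \cite{Hi}. Harbourne \cite{H1,H2} studies very ampleness and base points on rational surfaces by restriction to an anticanonical curve. The duality argument in Lemma \ref{residual} is the integral case of that of Catanese, Franciosi, Hulek and Reid \cite{CFHR}. The case $k=0$ is well known, as is the device of either contracting a curve or subtracting $-K$ (compare \cite{H2,PT,TVV}); we include its proof. What is contributed here is the way these tools combine, through Lemma \ref{integral}, to treat all $k$ and all degrees, including degrees one and two.

\section{Background material.}

\topic{Notation.}
We work over $\mathbf C$ and write line bundles additively. An {\em exceptional curve} is a smooth rational curve $E$ with $E^2=-1$; by adjunction $KE=-1$, where $K$ is the canonical class. For a finite subscheme $Z$, possibly empty, $\ell(Z)$ is its length and $\cI_Z(L)$ is its ideal sheaf twisted by $L$.

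\topic{$k$-very ampleness.}
By definition, $L$ is $k$-very ample if $H^0(L)\to H^0(L|_Z)$ is onto whenever $\ell(Z)=k+1$. For a given $Z$, this map is onto if $H^1(\cI_Z(L))=0$, and the converse holds when $H^1(L)=0$.

\topic{Del Pezzo surfaces.}
Throughout, $S=S_r$ is a blowup of $\bP^2$ at $r$ points, $1\leq r\leq8$, with $-K$ ample. Its degree is $d=K^2=9-r$, and $H^1(\cO_S)=H^2(\cO_S)=0$. The pullback $l$ of a line and the exceptional classes $e_1,\dots,e_r$ form a basis of $\operatorname{Pic}(S)$, and $-K=3l-\sum e_i$. We put
\[
\delta(L)=-KL .
\]
This number is positive on every nonzero effective divisor. We use the following classical facts.

\begin{proposition}[see {\cite{De}, \cite[Ch.~IV]{Ma}}]\label{classical}
\mbox{}

a) Contracting an exceptional curve on $S_r$, $r\geq3$, gives a Del Pezzo surface $S_{r-1}$.

b) The class $2l-e_1$ is very ample on $S_1$.

c) Up to permuting the $e_i$, the classes of the exceptional curves on $S_r$ are those among
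\[
(0;-1),\ (1;1^2),\ (2;1^5),\ (3;2,1^6),\ (4;2^3,1^5),\ (5;2^6,1^2),\ (6;3,2^7)
\]
that involve at most $r$ points. Here $(n;m_1,m_2,\dots)$ stands for $nl-\sum m_ie_i$, and exponents denote repetition.
\end{proposition}

\begin{definition}
We say that $L$ satisfies $(*_k)$ if $LE\geq k$ for every exceptional curve $E$ and, when $r=1$, also $L(l-e_1)\geq k$.

We call the pair $(L,k)$ {\bf excluded} if $d=1$ and $L\in\{-kK,-(k+1)K\}$, or if $d=2$, $k=1$ and $L=-K$.
\end{definition}

\section{Spannedness on Del Pezzo surfaces.}

The first lemma supplies the curves to which we shall restrict.

\begin{lemma}\label{integral}
Let $W\subset S$ be a finite subscheme imposing at most one condition on $H^0(-K)$, for instance a point. Then $W$ lies on an integral curve $C\in|-K|$.
\end{lemma}

\begin{proof}
Since $h^2(-K)=h^0(2K)=0$, Riemann--Roch gives $h^0(-K)\geq d+1$. So the members of $|-K|$ containing $W$ form a projective space $V$ of dimension at least $d-1$.

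Consider a nonintegral member $\Gamma_1+\dots+\Gamma_n$ of $|-K|$, with the $\Gamma_i$ integral and possibly repeated. As $\sum\delta(\Gamma_i)=d$, we have $2\leq n\leq d$. In particular there is no such member if $d=1$. For $\Gamma=\Gamma_i$ we have $\delta(K+\Gamma)<0$, so
\[
h^1(\cO_\Gamma)=h^2(-\Gamma)=h^0(K+\Gamma)=0 .
\]
Hence $\Gamma\cong\bP^1$, adjunction gives $\Gamma^2=\delta(\Gamma)-2$, and
\[
\dim|\Gamma|=h^0(\cO_\Gamma(\Gamma))=\delta(\Gamma)-1 .
\]
The image of the addition map $|\Gamma_1|\times\dots\times|\Gamma_n|\to|-K|$ therefore has dimension at most $d-n\leq d-2$. Since $\operatorname{Pic}(S)$ is countable, there are only countably many such images, and they cannot cover $V$.
\end{proof}

The {\em residual} of a finite scheme $Z$ with respect to a curve $C$ is the subscheme $Z'\subset Z$ with ideal $(\cI_Z:\cI_C)$. We have $\cI_Z\cap\cI_C=\cI_{Z'}(-C)$. Thus the kernel of $\cO_Z\to\cO_{Z\cap C}$ is $\cO_{Z'}(-C)$, and
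\[
\ell(Z')=\ell(Z)-\ell(Z\cap C).
\]

\begin{lemma}\label{residual}
Let $C\in|-K|$ be integral and let $Z'$ be the residual of $Z$ with respect to $C$. If $\ell(Z)<\delta(L)$ and $H^1(\cI_{Z'}(L+K))=0$, then $H^1(\cI_Z(L))=0$.
\end{lemma}

\begin{proof}
Restriction to $C$ gives an exact sequence
\[
0\longrightarrow\cI_{Z'}(L+K)\longrightarrow\cI_Z(L)\longrightarrow\cF\longrightarrow0,
\]
where $\cF\subset L|_C$ is the sheaf of sections vanishing on $Z\cap C$. It suffices to show that $H^1(\cF)=0$. By adjunction $\omega_C\cong\cO_C$ and $\chi(\cO_C)=0$, so
\[
\chi(\cF)=\delta(L)-\ell(Z\cap C)>0 .
\]
If $H^1(\cF)\neq0$, Serre duality gives a nonzero map $\cF\to\cO_C$. Since $C$ is integral and $\cF$ is torsion free of rank one, this map is injective with cokernel of finite length. Then $\chi(\cF)\leq\chi(\cO_C)=0$, a contradiction.
\end{proof}

\begin{theo}\label{spanned}
Suppose that $L$ satisfies $(*_0)$. Then $H^1(L)=0$, and one of the following holds:

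a) $L=0$;

b) $d=1$ and $L=-K$;

c) $L$ is spanned and $\delta(L)\geq2$.
\end{theo}

\begin{proof}
Let $r\leq2$. By $(*_0)$ all the coefficients in
\[
L=\Bigl(a-\sum b_i\Bigr)l+\sum b_i(l-e_i)
\]
are nonnegative. The classes $l$ and $l-e_i$ are spanned and have $\delta\geq2$, so a) or c) holds. Each of them is represented by a smooth rational curve $\Gamma$. If $M$ is spanned then $H^1(M|_\Gamma)=0$, so $H^1(M-\Gamma)=0$ implies $H^1(M)=0$. Starting from $\cO_S$ and adding one summand at a time, we get $H^1(L)=0$.

For $r\geq3$ we use induction on $r$ and, for fixed $r$, on the minimum $m$ of $LE$ over all exceptional curves $E$.

Suppose $m=0$. Let $\sigma:S\to S_{r-1}$ contract an exceptional curve $E$ with $LE=0$, so that $L=\sigma^*L'$. An exceptional curve $F$ of $S_{r-1}$ misses the point $\sigma(E)$, for otherwise its strict transform would have $\delta=0$. So $\sigma^*F$ is exceptional, and $L'$ satisfies $(*_0)$. By induction $H^1(L')=0$, and $L'$ satisfies a) or c) because $r-1\leq7$. Pulling back by $\sigma$ preserves $H^1$, spannedness and $\delta$.

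Suppose $m>0$. Then $L+K$ satisfies $(*_0)$, with minimum $m-1$. By induction $H^1(L+K)=0$, and either $L+K=0$ or $\delta(L+K)\geq1$. Hence
\[
\delta(L)=\delta(L+K)+d\geq1,
\]
with equality only in case b). Given $x\in S$, take an integral $C\in|-K|$ through $x$ by Lemma \ref{integral}. Lemma \ref{residual} with $Z=\emptyset$ gives $H^1(L)=0$. Outside case b) it also applies to $Z=\{x\}$, whose residual is empty, and shows that $L$ is spanned at $x$.
\end{proof}

\section{The criterion for $k$-very ampleness.}

Condition $(*_k)$ is necessary. Indeed, if $L$ is $k$-very ample and $\Gamma\subset S$ is a smooth rational curve, then choosing $k+1$ points on $\Gamma$ shows that $h^0(L|_\Gamma)\geq k+1$, that is, $L\Gamma\geq k$. We now prove sufficiency, beginning with the easy case $r=1$.

\begin{lemma}\label{scroll}
On $S_1$, a line bundle $L$ satisfying $(*_k)$ is $k$-very ample.
\end{lemma}

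\begin{proof}
The very ample class $H=2l-e_1$ has $He_1=H(l-e_1)=1$, so $L-kH$ is spanned by Theorem \ref{spanned}. Let $\ell(Z)=k+1$. Trivialize $H$ and $L-kH$ along $Z$ by global sections vanishing at no point of $Z$. The embedding given by $H$ then places $Z$ in an affine space. Let $A_j\subset H^0(\cO_Z)$ be the image of the polynomials of degree at most $j$. The image of $H^0(L)$ contains $A_k$. Since $A_{j+1}=A_1A_j$, the chain $\mathbf C=A_0\subset A_1\subset\cdots$ grows strictly until it reaches $H^0(\cO_Z)$. Hence $A_k=H^0(\cO_Z)$.
\end{proof}

\begin{lemma}\label{degree}
Let $r\geq2$ and $k\geq1$. If $L$ satisfies $(*_k)$ and $(L,k)$ is not excluded, then $\delta(L)\geq k+2$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{spanned} to $L+kK$, which satisfies $(*_0)$. In case c) we get $\delta(L)\geq kd+2$. In case b) the pair $(L,k)$ would be excluded. In case a) we have $L=-kK$, so $d\geq2$ and $(k,d)\neq(1,2)$. Then $\delta(L)-k=k(d-1)\geq2$.
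\end{proof}

\begin{theo}\label{main}
Let $r\geq2$. If $L$ satisfies $(*_k)$ and $(L,k)$ is not excluded, then $H^1(\cI_Z(L))=0$ for every $Z$ with $\ell(Z)\leq k+1$.
\end{theo}

\begin{proof}
We use induction on $k$. Theorem \ref{spanned} covers the case $k=0$ and the case $Z=\emptyset$, so let $k\geq1$ and $Z\neq\emptyset$. By Lemma \ref{degree}, $\ell(Z)<\delta(L)$. By Lemma \ref{residual}, it is therefore enough to find an integral $C\in|-K|$ for which the residual $Z'$ of $Z$ satisfies
\begin{equation}\label{goal}
H^1(\cI_{Z'}(L+K))=0 .
\end{equation}

By Lemma \ref{integral} we can choose $C$ through a point of $Z$. Then $\ell(Z')\leq k$, and $L+K$ satisfies $(*_{k-1})$. So \eqref{goal} holds by induction, unless $(L+K,k-1)$ is excluded. For $d=1$ this would make $(L,k)$ excluded too. Only one case remains:
\[
d=2,\qquad k=2,\qquad L+K=-K .
\]

In this case Theorem \ref{spanned} says that $-K$ is spanned and $H^1(-K)=0$. So \eqref{goal} holds for any residual of length at most one. If \eqref{goal} fails for our curve $C$, then $Z'$ has length two and imposes only one condition on $H^0(-K)$. By Lemma \ref{integral} it lies on an integral curve $C_1\in|-K|$. Since $Z'\subset Z\cap C_1$ and $\ell(Z)\leq3$, the residual of $Z$ with respect to $C_1$ has length at most one. Thus \eqref{goal} holds with $C_1$ in place of $C$.
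\end{proof}

Necessity, Lemma \ref{scroll} and Theorem \ref{main} together give:

\begin{corollary}\label{criterion}
If $(L,k)$ is not excluded, then $L$ is $k$-very ample if and only if it satisfies $(*_k)$.
\end{corollary}

In coordinates, this is the statement of the introduction.

\begin{corollary}
Let $L=al-\sum_1^rb_ie_i$ with $b_1\geq\dots\geq b_r$, and suppose that $(L,k)$ is not excluded. Then $L$ is $k$-very ample if and only if $b_r\geq k$ and the inequalities \eqref{ineq} hold.
\end{corollary}

\begin{proof}
We have $L(nl-\sum m_ie_i)=na-\sum m_ib_i$. Among the permutations of $m_1,\dots,m_r$, this is smallest when $m_1\geq\dots\geq m_r$. So each type in Proposition \ref{classical} c) contributes one inequality to $(*_k)$. The first type gives $b_r\geq k$, and the others give the last six lines of \eqref{ineq}. The first line is $L(l-e_1)\geq k$.
\end{proof}

\section{Observations.}

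\topic{The excluded bundles.}
Suppose $0<\delta(L)\leq k+1$, and let $C\in|-K|$ be integral. Then $h^0(L|_C)=\delta(L)$, and a nonzero section of $L|_C$ vanishes on a scheme $W$ of length $\delta(L)$. The map $H^0(L|_C)\to H^0(L|_W)$ has nonzero kernel, and its source and target have the same dimension. It is therefore not onto. Adding points to $W$ if necessary, we see that $L$ is not $k$-very ample.

All excluded pairs fall in this range, apart from the trivial bundle with $k=0$. So Corollary \ref{criterion} can be stated without a list: {\em a nontrivial line bundle $L$ on $S_r$ is $k$-very ample if and only if it satisfies $(*_k)$ and $-KL\geq k+2$.}

\topic{Degree at least three.}
For $2\leq r\leq6$, Theorem \ref{main} reproves that $-K$ is very ample. If this fact is granted, the criterion for these $r$ also follows from Theorem \ref{spanned} by writing $L=-kK+(L+kK)$ and using the tensor product theorem of \cite{HTT}, or the argument of Lemma \ref{scroll}. That shortcut is not available on $S_7$ and $S_8$, where $-K$ is not very ample.

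\topic{The ground field.}
The only property of $\mathbf C$ that was used, beyond algebraic closedness, is its uncountability in Lemma \ref{integral}. This can be avoided. Since $-Kl=3$, each $\Gamma_i$ there is some $e_j$ or the strict transform of a plane curve of degree at most three, so only finitely many classes occur. The proof is thus valid over any algebraically closed field, in any characteristic.

\end{document}
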